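\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{theo}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}

\title[Fixed curves and Klein surfaces]{Fixed curves and non-rationality
of the fibrations given by Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc proved that the generic fibre of the polynomial defining a Klein
surface is not rational in types D and E, and found the field extensions
over which it becomes rational. We give a short proof of both results,
based on the fact that a power of the monodromy fixes a curve of positive
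genus.

The proof uses no classification of minimal surfaces or of links, and no
list of $(-1)$-curves. It also shows that these generic fibres are not
stably rational.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Klein surfaces} are the quotients of $\C^2$ by the non-trivial
finite subgroups of $\mathrm{SL}(2,\C)$. Each is the zero set in $\C^3$ of
a polynomial $f$ from the list
$$\begin{array}{rcll}
a_n&=&x^n-yz,& n\ge 2,\\
d_n&=&x^{n-1}+xy^2+z^2, & n\ge 4,\\
e_6&=&x^4+y^3+z^2,\\
e_7&=&x^3y+y^3+z^2,\\
e_8&=&x^5+y^3+z^2.
\end{array}$$

J.~Alev asked whether the generic fibre of $f\colon\C^3\to\C$ is rational,
and J.~Blanc gave the answer in \cite[Theorem 1]{Bla}. We reprove it here,
together with its stable version. A field extension $F/K$ is
\emph{rational} if it is purely transcendental, and \emph{stably rational}
if $F(T_1,\dots,T_r)/K$ is rational for some indeterminates
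$T_1,\dots,T_r$.

\begin{theo}\label{Thm:NonRat}
For $f$ in the list above, the following are equivalent:
\begin{enumerate}
\item The extension $\C(x,y,z)/\C(f)$ is rational;
\item The extension $\C(x,y,z)/\C(f)$ is stably rational;
\item $f=a_n$ for some $n\ge 2$.
\end{enumerate}
\end{theo}

\begin{rema}\label{Rem:An}
Since $z=(x^n-a_n)/y$, we have $\C(x,y,z)=\C(a_n,x,y)$. So only the types
$D$ and $E$ need attention.
\end{rema}

These types are covered by a more precise statement. For any field $K$
containing $\C(t)$, let $V_K\subset\A^3_K$ be the surface $f(x,y,z)=t$.

\begin{theo}\label{Thm:Degree}
Let $a=12,18,30$ for $f=e_6,e_7,e_8$ respectively, and let $a$ be the
largest power of $2$ dividing $2(n-1)$ for $f=d_n$. For every field
extension $K$ of $\C(t)$, finite or not, the following are equivalent:
\begin{enumerate}
\item The surface $V_K$ is rational over $K$;
\item The surface $V_K$ is stably rational over $K$;
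\item The element $t$ is an $a$-th power in $K$.
\end{enumerate}
\end{theo}

The equivalence of (1) and (3) is \cite[Theorem 2]{Bla}. Blanc computes the
$27$, $56$ and $240$ $(-1)$-curves of a compactification in type $E$, and
the singular fibres of a conic bundle in type $D$. He deduces a minimal
model, and concludes with Iskovskikh's factorisation of birational maps
into links and the classification of these links \cite{Isk}.

Our argument is the following. After extracting a root of $t$, the surface
$V_K$ becomes the constant surface $f=1$, on which the Galois group acts
diagonally. If (3) fails, some element $\sigma$ of prime order fixes a curve
of positive genus (\S\ref{Sec:Rewriting}). A non-separating loop on this
curve gives a non-zero class in the group $H^1(\sigma,\Pic)$ of a projective
model (\S\ref{Sec:Loop}). If $V_K$ were stably rational, unique
factorisation of polynomials would make this group vanish
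(\S\ref{Sec:UFD}).

The last two facts are known. The obstruction $H^1(\sigma,\Pic)$ is due to
Manin \cite{Man} (see \cite{Vos} for stable rationality), and we derive it
by the kind of valuation argument that is usual for unramified Brauer
groups. For an automorphism of prime order $p$ of a rational surface fixing
a curve of genus $g>0$, Bogomolov and Prokhorov \cite[Theorem 1.1]{BP}
showed that this group is $(\z/p\z)^{2g}$, using the classification of such
automorphisms. Shinder \cite{Shi} reproved this with equivariant
cohomology, and an earlier topological form is due to Edmonds
\cite[Proposition 2.4]{Edm}. We need only the non-vanishing, which we
obtain by writing down one cycle. This construction and the reduction of
Blanc's theorems to fixed curves are what the present note adds. None of the
results just quoted is used in the proofs. The automorphism groups of the
Klein surfaces, a separate topic of \cite{Bla}, are not discussed.

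\section{Rewriting the problem on a constant surface}\label{Sec:Rewriting}

From now on $f$ is of type $D$ or $E$. It is weighted homogeneous of degree
$h$, for the following weights $w_1,w_2,w_3$ of $x,y,z$:
$$\begin{array}{c|cccc}
f& d_n&e_6&e_7&e_8\\ \hline
(w_1,w_2,w_3)&(2,n-2,n-1)&(3,4,6)&(4,6,9)&(6,10,15)\\
h&2(n-1)&12&18&30
\end{array}$$
Let $U\subset\C^3$ be the surface $f=1$. It is smooth by Euler's identity,
and irreducible because $1-f(x,y,0)$ is not a square. Each $h$-th root of
unity $\zeta$ gives an automorphism $\theta_\zeta$ of $U$, which multiplies
the coordinates by $\zeta^{w_1},\zeta^{w_2},\zeta^{w_3}$.

Let $L=K(\tau)$, where $\tau^h=t$. Following a remark in the introduction
of \cite{Bla}, we put
$$X=x/\tau^{w_1},\qquad Y=y/\tau^{w_2},\qquad Z=z/\tau^{w_3}.$$
Then $f(X,Y,Z)=1$, so $V_L\cong U\times_\C L$. The extension $L/K$ is
Galois, and $\sigma\mapsto\zeta=\tau/\sigma(\tau)$ embeds $\Gal(L/K)$ into
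the group of $h$-th roots of unity. We extend $\sigma$ to the function field
of $V_L$ by letting it fix $x,y,z$. It then multiplies $X,Y,Z$ by
$\zeta^{w_1},\zeta^{w_2},\zeta^{w_3}$. In other words, \emph{$\sigma$
preserves the subfield $\C(U)$ and acts on it as $\theta_\zeta$.}

\begin{lemm}\label{Lem:Curve}
If $t$ is not an $a$-th power in $K$, some $\sigma\in\Gal(L/K)$ of prime
order acts non-trivially on $U$ and fixes pointwise a curve of positive
genus.
\end{lemm}

\begin{proof}
The order of $\Gal(L/K)$ divides $h$. If it were prime to $a$, it would
divide $h/a$. Then $\tau^{h/a}$, an $a$-th root of $t$, would be invariant
and would lie in $K$. So $\Gal(L/K)$ contains an element $\sigma$ whose
order is a prime $p$ dividing $a$.

For each such $p$, exactly one of the three weights is prime to $p$. Hence
$\sigma$ acts non-trivially on $U$ and fixes the curve on which the
corresponding coordinate vanishes:
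$$\begin{array}{l|c|l|c}
f&p&\text{fixed curve}&\text{genus}\\ \hline
d_n,\ n\ge4\text{ even}&2&Z=0,\quad X^{n-1}+XY^2=1&(n-2)/2\\
d_n,\ n\ge5\text{ odd}&2&Y=0,\quad X^{n-1}+Z^2=1&(n-3)/2\\
e_6&2&X=0,\quad Y^3+Z^2=1&1\\
e_6&3&Y=0,\quad X^4+Z^2=1&1\\
e_7&2&Z=0,\quad X^3Y+Y^3=1&3\\
e_7&3&X=0,\quad Y^3+Z^2=1&1\\
e_8&2&Z=0,\quad X^5+Y^3=1&4\\
e_8&3&Y=0,\quad X^5+Z^2=1&2\\
e_8&5&X=0,\quad Y^3+Z^2=1&1
\end{array}$$
Each curve is a cyclic cover of the line of degree $2$ or $3$, and its genus
is given by the Riemann--Hurwitz formula.
\end{proof}

\section{Rationality after extracting a root}

\begin{prop}\label{Prop:Rational}
The surface $U$ is rational over $\C$. If $t=\rho^a$ with $\rho\in K$, then
$V_K$ is rational over $K$.
\end{prop}

\begin{proof}
{\bf Case $D_n$ -- } Write $n-1=\frac a2\, b$ with $b$ odd. The equation of
$V_K$ reads
$$z^2+xy^2=\rho^a-x^{n-1}=\prod_{\omega^{a/2}=1}(\rho^2-\omega x^b).$$
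Each factor on the right is a value of the form $z^2+xy^2$ over $K(x)$: take
$z=\rho$ and $y=\sqrt{-\omega}\,x^{(b-1)/2}$. This form is the norm of
$K(\sqrt{-x})/K(x)$, so the product is also a value. The equation thus
defines a smooth conic over $K(x)$ with a rational point, and $V_K$ is
rational. The same computation over $\C$ with $\rho=1$ applies to $U$.

{\bf Cases $E_6,E_7,E_8$ -- } Here $a=h$, so $V_K\cong U\times_\C K$ and it
suffices to treat $U$. We homogenise its equation as in \cite{Bla}:
$$\begin{array}{ll}
X^4+Y^3W+Z^2=W^4&\text{in }\p(1,1,1,2),\\
X^3Y+Y^3W+Z^2=W^4&\text{in }\p(1,1,1,2),\\
X^5W+Y^3+Z^2=W^6&\text{in }\p(1,1,2,3),
\end{array}$$
with coordinates $(W:X:Y:Z)$. These surfaces avoid the singular points of
the ambient spaces, and on $W=0$ the partial derivatives vanish together
only for $X=Y=Z=0$. So they are smooth, and their anticanonical sheaf is
$\mathcal{O}(1)$ by adjunction. They are therefore complex del Pezzo
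surfaces, which are rational \cite[III.3]{Kol}.
\end{proof}

\section{Fixed curves and non-rationality}

Let $S$ be a smooth projective rational complex surface, with an
automorphism $\sigma$ of prime order $p$. We write
$N=1+\sigma+\dots+\sigma^{p-1}$ and
$$H^1(\sigma,\Pic S)=\ker(N\colon\Pic S\to\Pic S)\,/\,(1-\sigma)\Pic S.$$
This group does not change if $\sigma$ is replaced by another generator of
$\langle\sigma\rangle$.

Homology is taken with integer coefficients. As $S$ is obtained from $\p^2$
by blow-ups and blow-downs of points, we have $H_1(S)=H_3(S)=0$, and the
cycle class identifies $\Pic S$ with $H_2(S)$.

\subsection{A class given by a fixed curve}\label{Sec:Loop}

\begin{prop}\label{Prop:Loop}
If $\sigma$ fixes pointwise an irreducible curve $C\subset S$ of positive
genus, then $H^1(\sigma,\Pic S)\neq0$.
\end{prop}

\begin{proof}
An automorphism of finite order is linear in suitable holomorphic
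coordinates around any fixed point, so $C$ is smooth. Since its genus is
positive, it contains a smooth simple closed loop $\gamma$ such that
$C\setminus\gamma$ is connected. Replacing $\sigma$ by a power, we choose
smooth coordinates $(u,v)\in\C^2$ around a point of $\gamma$ in which
$$\sigma(u,v)=(u,e^{2\pi\im/p}v),\qquad C=\{v=0\},\qquad
\gamma=\{v=0,\ u\in\mathbb{R}\}.$$
For small $\epsilon$, the $2$-sphere
$\Sigma=\{\operatorname{Re}u=0,\ |u|^2+|v|^2=\epsilon^2\}$ bounds a $3$-ball
normal to $\gamma$. It lies in the $\sigma$-invariant open set
$M=S\setminus\gamma$.

By the Thom isomorphism $H_i(S,M)\cong H_{i-3}(\gamma)$, we have
$H_2(S,M)=0$, and $H_3(S,M)\cong\z$ is generated by this ball. The exact
sequence of the pair $(S,M)$ thus gives $H_1(M)=0$ and an exact sequence
\begin{equation}\label{Eq:Seq}
0\longrightarrow\z\xrightarrow{\ 1\mapsto[\Sigma]\ }H_2(M)\longrightarrow
H_2(S)\longrightarrow0.
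\end{equation}

We claim that $[\Sigma]=N\alpha$ for some $\alpha\in H_2(M)$. The map
$\sigma$ rotates $\Sigma$ by the angle $2\pi/p$ around the poles
$(\pm\im\epsilon,0)$, which lie in $C\setminus\gamma$. Let $m$ be a meridian
from one pole to the other, and let $\Lambda$ be the sector of $\Sigma$
between $m$ and $\sigma m$, viewed as a $2$-chain. With suitable
orientations, $\partial\Lambda=(1-\sigma)m$ and $N\Lambda$ represents
$[\Sigma]$. Close up $m$ by a path $c$ in the connected set
$C\setminus\gamma$. As $H_1(M)=0$, we have $m+c=\partial\Delta$ for a
$2$-chain $\Delta$ in $M$. Since $\sigma c=c$, the chain
$$\Lambda-(1-\sigma)\Delta$$
is a cycle. Its class $\alpha$ satisfies $N\alpha=[\Sigma]$, because
$N(1-\sigma)=0$.

By \eqref{Eq:Seq}, the image of $\alpha$ in $H_2(S)=\Pic S$ is killed by
$N$. If it belonged to $(1-\sigma)H_2(S)$, we could write
$\alpha=(1-\sigma)\beta+j[\Sigma]$ with $\beta\in H_2(M)$ and $j\in\z$.
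Applying $N$ would give $[\Sigma]=pj[\Sigma]$, which is impossible since
$[\Sigma]$ has infinite order.
\end{proof}

\subsection{Vanishing in the stably rational case}\label{Sec:UFD}

Let $L$ be a field containing $\C$, with a $\C$-automorphism of order $p$
that we also call $\sigma$. We let $\sigma$ act on
$$\mathcal{S}=S\times_\C\operatorname{Spec}L[T_1,\dots,T_r]$$
through both $S$ and $L$, fixing the $T_i$. It acts on functions and
divisors by pull-back, and for a function $g$ we write
$N(g)=\prod_{i=0}^{p-1}\sigma^i(g)$.

The equivariant projection $\pi\colon\mathcal{S}\to S$ induces an
isomorphism $\Pic S\cong\Pic\mathcal{S}$. Indeed, $S$ has a dense open
subset $S^\circ$ with coordinate ring $\C[s_1,s_2,1/P]$ for some polynomial
$P$, and its preimage has coordinate ring $L[s_1,s_2,T_1,\dots,T_r,1/P]$.
Both rings are factorial. Since irreducible complex curves stay irreducible
over $L$, the two rings have the same units up to $L^*$. For the same reason
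both Picard groups are the free abelian group on the curves of
$S\setminus S^\circ$, modulo the divisors of these units.

\begin{prop}\label{Prop:UFD}
If the function field of $\mathcal{S}$ is equal to $L(u_1,\dots,u_{r+2})$,
where each $u_i$ is fixed by $\sigma$, then $H^1(\sigma,\Pic S)=0$.
\end{prop}

\begin{proof}
Let $D$ be a divisor on $S$ with $ND=\dv(\varphi)$, where
$\varphi\in\C(S)^*$. We factor $\varphi$, up to a constant, into powers of
irreducible polynomials $q\in L[u_1,\dots,u_{r+2}]$, taken monic for a fixed
monomial order. These polynomials are permuted by $\sigma$, in orbits of
size $1$ or $p$. Let $v_q$ be the $q$-adic valuation. As $ND$ is invariant,
$\sigma(\varphi)/\varphi$ is constant, so $v_q(\varphi)$ depends only on the
orbit of $q$.

Suppose that $\sigma(q)=q$. Since $S$ is projective, the valuation ring of
$v_q$ dominates the local ring of a unique point $\xi$ of the scheme $S$.
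The valuation being $\sigma$-invariant, so is $\xi$. If $g$ is a local
equation of $D$ at $\xi$, then $N(g)$ is a local equation of $ND$ at $\xi$.
Hence $\varphi/N(g)$ is a unit at $\xi$, and $v_q(\varphi)=p\,v_q(g)$ is a
multiple of $p$.

Every orbit therefore contributes a power of $N(q)$ to the factorisation,
and $\varphi=\lambda N(\psi)$ with $\lambda\in L^*$ and
$\psi\in L(u_1,\dots,u_{r+2})^*$. The divisor $E=\pi^*D-\dv(\psi)$ on
$\mathcal{S}$ then satisfies $NE=0$. This says that its coefficients add up
to zero on each orbit of prime divisors, so $E=(1-\sigma)E'$ for some
divisor $E'$. Since $\Pic\mathcal{S}\cong\Pic S$, the class of $D$ lies in
$(1-\sigma)\Pic S$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{Thm:Degree}]
Proposition~\ref{Prop:Rational} gives $(3)\Rightarrow(1)$, and
$(1)\Rightarrow(2)$ is clear.

Assume that (2) holds and (3) fails. Take $L=K(\tau)$ as in
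\S\ref{Sec:Rewriting} and $\sigma$ as in Lemma~\ref{Lem:Curve}. Let $S$ be
the minimal resolution of the normalisation of the closure of $U$ in $\p^3$.
It contains $U$, and is rational by Proposition~\ref{Prop:Rational}. The
action of $\sigma$ on $U$ is linear, so it extends to the closure and lifts
to $S$. It fixes a curve of positive genus, and Proposition~\ref{Prop:Loop}
gives $H^1(\sigma,\Pic S)\ne0$.

By (2), we have $K(V_K)(T_1,\dots,T_r)=K(u_1,\dots,u_{r+2})$ for some $r$
and some $u_i$. Extending scalars to $L$ and using
$V_L\cong U\times_\C L$, we find that the function field of $\mathcal{S}$ is
$L(u_1,\dots,u_{r+2})$. The Galois action of $\sigma$ on this field fixes
the $T_i$ and the $u_i$, and by \S\ref{Sec:Rewriting} it is the action
considered in \S\ref{Sec:UFD}. Proposition~\ref{Prop:UFD} gives
$H^1(\sigma,\Pic S)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:NonRat}]
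Remark~\ref{Rem:An} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is
clear. For $K=\C(t)$, setting $t=f$ identifies the extension $K(V_K)/K$ with
$\C(x,y,z)/\C(f)$. In types $D$ and $E$ we have $a\ge2$, so $t$ is not an
$a$-th power in $K$, and this extension is not stably rational by
Theorem~\ref{Thm:Degree}.
\end{proof}

\end{document}
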